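# A short proof of the Shiffman–Zelditch theorem on random complex fewnomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiffman and Zelditch found the limit of the expected zero current of $k$ random fewnomials in $m$ variables. We give a short, self-contained proof. The norm of a monomial is an $L^N$ norm, so Dini's theorem identifies the limit potential. The expected zero currents satisfy the recursion that defines the Monge–Ampère product, so one induction finishes the proof. The same argument covers all toric weights, spectra of any size, and non-Gaussian coefficients.

## 1. The theorem

On $X=(\mathbb C^*)^m$ put
$$\rho=(\log|z_1|^2,\dots,\log|z_m|^2),\qquad dd^c=\tfrac{i}{2\pi}\partial\bar\partial,\qquad \varphi=\log(1+\|z\|^2).$$
Let $\nu=(dd^c\varphi)^m$ be the Fubini–Study probability measure. Let
$$\Sigma=\{\lambda\in\mathbb R^m:\lambda_0,\lambda_1,\dots,\lambda_m\ge0\},\qquad \lambda_0:=1-\lambda_1-\dots-\lambda_m,$$
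and let $A_N=N\Sigma\cap\mathbb Z^m$. For $\alpha\in A_N$ define
$$\|z^\alpha\|_N^2=\int_X|z^\alpha|^2e^{-N\varphi}\,d\nu,\qquad e_\alpha=\frac{z^\alpha}{\|z^\alpha\|_N}.\tag{1}$$

Fix $f\ge1$, and take $N$ large enough that $|A_N|\ge f$. A *random $\mathrm{SU}(m+1)$ fewnomial* of degree $N$ is
$$P=\sum_{\alpha\in S}c_\alpha e_\alpha .$$
Here $S$ is a uniformly random $f$-element subset of $A_N$, and the $c_\alpha$ are independent standard complex Gaussians, independent of $S$. (The measure in [SZ] is $\nu/m!$, which gives the same zeros.)

Put $u(\lambda)=\sum_{i=0}^m\lambda_i\log\lambda_i$, with $0\log0=0$. For a nonempty compact set $K\subset\Sigma$ let
$$L_K(z)=\max_{\lambda\in K}\big[\langle\lambda,\rho\rangle-u(\lambda)\big].\tag{2}$$
With $d\lambda$ the uniform probability measure on $\Sigma$, let
$$V=\int_{\Sigma^f}L_{\{\lambda^1,\dots,\lambda^f\}}\,d\lambda^1\cdots d\lambda^f .$$
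This function is convex in $\rho$, hence continuous and plurisubharmonic. As usual [BT], the currents $T_j=(dd^cV)^j$ are defined by
$$T_0=1,\qquad \langle T_j,\psi\rangle=\langle T_{j-1},V\,dd^c\psi\rangle .\tag{3}$$
The definition requires $T_{j-1}$ to have measure coefficients. Our proof establishes this along the way.

**Theorem 1** (Shiffman–Zelditch [SZ, Theorem 4]). *Let $1\le k\le m$, and let $P_1,\dots,P_k$ be independent copies of $P$. Let $Z_k$ be their common zero set in $X$. Then*
$$N^{-k}\,\mathbf E[Z_k]\longrightarrow(dd^cV)^k\qquad(N\to\infty)$$
*as currents on $X$. The convergence holds against all continuous compactly supported test forms.*

Results in [SZ] are numbered as in the arXiv version.

### Previous work

The only proof of Theorem 1 that I know is the original one. It has four parts.

1. It quotes an exact formula for $\mathbf E[Z_k]$ in terms of Szegő kernels (see [SZ08, Proposition 2.2]).
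2. It estimates the monomials in two lemmas. The first treats interior exponents by Stirling's formula with remainder. The second extends the bounds to the faces of $N\Sigma$.
3. It converts the sum over spectra to an integral and bounds the error.
4. It quotes the Bedford–Taylor continuity theorem.

For general toric weights, [SZ] sketches a proof in which part 2 is replaced by estimates of Song and Zelditch (see [SoZ], and compare [Do, §2.3.1]).

Tran [Tr] later proved that $V$ is $C^2$. For deterministic spectra filling a dilated convex body, there are limit theorems in [SZ04], [Ba] and [BB]. Those theorems do not cover random $f$-element spectra.

### What is new

The contribution is the proof in Section 2.

- Monotonicity of $L^N$ norms replaces part 2. No norm is computed, and boundary exponents need no separate treatment. The same argument replaces the Song–Zelditch estimates.
- Part 3 reduces to the Riemann sums of one fixed continuous function.
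- A single induction replaces both quoted theorems in parts 1 and 4.

Beyond basic measure theory and calculus on complex manifolds, we use only Dini's theorem, Sard's theorem, and the identity $\Delta\log|w|=2\pi\delta_0$ in the plane. The proof also gives Theorem 2 in Section 3, which contains all the ensembles of [SZ] and allows the number of monomials to grow with $N$.

The individual tools are classical. Induction on codimension through the Poincaré–Lelong formula is used in [SZ08], and in asymptotic settings in [Gü] and [Eu]. The Sard argument below also appears in [Eu]. The passage to the limit adapts the standard argument for uniformly convergent potentials [De, Chapter III].

## 2. Proof of Theorem 1

### Step 1. The potential

**Lemma.** *For each $N$, the function $z\mapsto\mathbf E\big|\log|P(z)|^2\big|$ is locally bounded on $X$. Moreover,*
$$V_N:=\tfrac1N\,\mathbf E\log|P|^2\longrightarrow V\quad\text{locally uniformly on }X.$$

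*Proof.* (a) *The monomials.* Put $(x_0,\dots,x_m)=e^{-\varphi}(1,|z_1|^2,\dots,|z_m|^2)$. As $z$ ranges over $X$, this ranges over all positive probability vectors. For $\lambda\in\Sigma$ let
$$g_\lambda=e^{\langle\lambda,\rho\rangle-\varphi}=\prod_{i=0}^m x_i^{\lambda_i},\qquad u_N(\lambda)=\log\|g_\lambda\|_{L^N(\nu)} .$$
By the weighted AM–GM inequality, $\sup_X g_\lambda=\prod_i\lambda_i^{\lambda_i}=e^{u(\lambda)}$.

On a probability space, $L^N$ norms increase to the $L^\infty$ norm. Hence $u_N\uparrow u$ pointwise on $\Sigma$. The function $u$ is continuous, and so is each $u_N$, by dominated convergence. Dini's theorem gives
$$\delta_N:=\max_\Sigma|u_N-u|\to0 .$$
Definition (1) says exactly that $\frac1N\log|e_\alpha|^2=\langle\alpha/N,\rho\rangle-u_N(\alpha/N)$. Therefore $M:=\max_{\alpha\in S}|e_\alpha|$ satisfies
$$\big|\tfrac1N\log M^2-L_{S/N}\big|\le\delta_N\quad\text{on }X.\tag{4}$$

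(b) *The coefficients.* Given $S$ and $z$, we have $P(z)=\sigma\xi$, where $\xi$ is a standard complex Gaussian and $\sigma^2=\sum_{\alpha\in S}|e_\alpha(z)|^2$. Since $M(z)^2\le\sigma^2\le fM(z)^2$,
$$\mathbf E\big|\log|P(z)|^2-\log M(z)^2\big|\le\log f+\mathbf E\big|\log|\xi|^2\big|<\infty .\tag{5}$$
Together, (4) and (5) give the first assertion. They also show that $V_N-\mathbf EL_{S/N}\to0$ uniformly on $X$.

(c) *The spectrum.* The number $\mathbf EL_{S/N}(z)$ is the average of the continuous function $(\lambda^1,\dots,\lambda^f)\mapsto L_{\{\lambda^1,\dots,\lambda^f\}}(z)$ over the points of the grid $(A_N/N)^f$ with distinct entries. The omitted points form a fraction at most $\binom f2/|A_N|\to0$ of the grid. So $\mathbf EL_{S/N}(z)\to V(z)$, by convergence of Riemann sums. Every $L_K$ is $1$-Lipschitz in $\rho$, so the convergence is locally uniform. ∎

### Step 2. The zeros

Let $Z_0=X$ and $Z_j=\{z\in X:P_1(z)=\dots=P_j(z)=0\}$.

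Almost surely, $dP_1,\dots,dP_j$ are linearly independent at every point of $Z_j$. To see this, condition on the spectra and on all but one coefficient $c_i$ of each $P_i$. Monomials do not vanish on $X$, so we may divide $P_i$ by the monomial that $c_i$ multiplies. The equations become $G(z)=(c_1,\dots,c_j)$ for a fixed holomorphic map $G:X\to\mathbb C^j$. By Sard's theorem, almost every point of $\mathbb C^j$ is a regular value of $G$.

Thus each $Z_j$ is almost surely a closed complex submanifold of codimension $j$, possibly empty. Off the exceptional set, integrals of test forms over $Z_j$ depend continuously on the coefficients, by the implicit function theorem. In particular, they are measurable.

For every smooth compactly supported $(m-j,m-j)$-form $\psi$, we then have
$$\int_{Z_j}\psi=\int_{Z_{j-1}}\log|P_j|^2\,dd^c\psi .\tag{6}$$
This is the simplest case of the Poincaré–Lelong formula. A partition of unity reduces it to charts of $Z_{j-1}$ on which $P_j$ either has no zero or is a coordinate $w$. In the first case both sides vanish. In the second, (6) is the identity $\Delta\log|w|=2\pi\delta_0$.

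We prove two statements by induction on $j$.

- **(A$_j$)** For every compact $B\subset X$, we have $\sup_N N^{-j}\,\mathbf E\operatorname{vol}(Z_j\cap B)<\infty$. Here vol is Euclidean $2(m-j)$-dimensional volume.
- **(B$_j$)** The current $T_j$ has measure coefficients, and $N^{-j}\,\mathbf E\int_{Z_j}\psi\to\langle T_j,\psi\rangle$ for every continuous compactly supported $(m-j,m-j)$-form $\psi$.

Both are trivial for $j=0$. Assume them for $j-1$, and first let $\psi$ be smooth with compact support $B$.

Since $P_j$ is independent of $Z_{j-1}$, we can average (6) over $P_j$ first. Fubini's theorem applies because
$$\sup_{z\in B}\mathbf E\big|\log|P_j(z)|^2\big|\cdot\mathbf E\operatorname{vol}(Z_{j-1}\cap B)<\infty$$
by the Lemma and (A$_{j-1}$). We obtain
$$N^{-j}\,\mathbf E\int_{Z_j}\psi=N^{-(j-1)}\,\mathbf E\int_{Z_{j-1}}V_N\,dd^c\psi .\tag{7}$$
This is the recursion (3), with $V_N$ in place of $V$.

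By (A$_{j-1}$), replacing $V_N$ by $V$ changes the right side by $O(\sup_B|V_N-V|)$. This tends to $0$ by the Lemma. Applying (B$_{j-1}$) to the continuous form $V\,dd^c\psi$ now gives
$$N^{-j}\,\mathbf E\int_{Z_j}\psi\longrightarrow\langle T_{j-1},V\,dd^c\psi\rangle=\langle T_j,\psi\rangle .\tag{8}$$

Let $\beta=\frac i2\sum_l dz_l\wedge d\bar z_l$. The form $\beta^{m-j}/(m-j)!$ restricts to the volume form of $Z_j$. So (8), applied to $\psi=\chi\beta^{m-j}$ with a smooth cutoff $\chi\ge0$, gives (A$_j$).

Finally, on forms supported in a fixed compact set, (A$_j$) bounds the left side of (8) in absolute value by $C\|\psi\|_\infty$, with $C$ independent of $N$. Hence $T_j$ has measure coefficients, and (8) extends to continuous forms by uniform approximation. This proves (B$_j$).

Statement (B$_k$) is Theorem 1. ∎

**Remark.** The explicit formula of [SZ, Corollary 5] follows at once. Put $b_\lambda=\varphi-\langle\lambda,\rho\rangle+u(\lambda)$, which is nonnegative by (a). Let $D(t;\rho)$ be the $d\lambda$-measure of $\{\lambda:b_\lambda\le t\}$. Then
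$$V=\varphi-\int_{\Sigma^f}\min_l b_{\lambda^l}\,d\lambda^1\cdots d\lambda^f=\varphi-\int_0^\infty\big(1-D(t;\rho)\big)^f\,dt .$$

## 3. The same proof for other ensembles

This section is not needed for Theorem 1.

Now let $\nu$ be any Borel probability measure on $X$. Let $\varphi:X\to\mathbb R$ be continuous, with $\varphi\ge\log(1+\|z\|^2)-C$ on $\operatorname{supp}\nu$ for some constant $C$. Define $\|z^\alpha\|_N$ by (1) and $L_K$ by (2), where now
$$u(\lambda)=\sup_{\operatorname{supp}\nu}\big[\langle\lambda,\rho\rangle-\varphi\big].$$
If $\varphi$ and $\nu$ are torus invariant, the $e_\alpha$ are orthonormal. The proof does not use this.

**Theorem 2.** *Fix $1\le k\le m$ and positive integers $p_1,\dots,p_k$. Let*
$$P_j=\sum_{\alpha\in S_j}c_{j\alpha}\,\frac{z^\alpha}{\|z^\alpha\|_{p_jN}},$$
*where $S_j$ is a random nonempty subset of $A_{p_jN}$, and all spectra and coefficients are independent. Assume that:*

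- *the coefficients have a common law, independent of $N$, with a bounded density on $\mathbb C$ and $\mathbf E|c|<\infty$;*
- *$S_j/(p_jN)$ converges in law, for the Hausdorff metric, to a random nonempty compact set $K_j\subset\Sigma$.*

*Put $W_j=p_j\,\mathbf EL_{K_j}$. Then, in the sense of Theorem 1,*
$$N^{-k}\,\mathbf E[Z_k]\longrightarrow dd^cW_k\wedge\dots\wedge dd^cW_1 .$$

*Proof.* We check the three parts of the Lemma for $P_j$, in degree $n=p_jN$.

(a) On $\operatorname{supp}\nu$, the function $g_\lambda=e^{\langle\lambda,\rho\rangle-\varphi}$ is continuous and at most $e^C$. So its $L^\infty(\nu)$ norm is $e^{u(\lambda)}$, and the Dini argument gives (4) once we know that $u$ is continuous.

As a supremum of affine functions, $u$ is convex and lower semicontinuous. Also $u\le C$. Fix $\lambda\in\Sigma$ and $0<t<1$. Every $\mu\in\Sigma$ close enough to $\lambda$ satisfies $\mu_i\ge(1-t)\lambda_i$ for $0\le i\le m$. Thus $\mu=(1-t)\lambda+t\eta$ with $\eta\in\Sigma$, and
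$$u(\mu)\le(1-t)u(\lambda)+tC .$$
Letting $\mu\to\lambda$ and then $t\to0$ proves upper semicontinuity.

(b) We use a standard estimate (compare [BL], [Ba]). Let $H$ bound the density of the coefficients. Given $S_j$ and $z$, the variable $Y=P_j(z)/M(z)$ is a linear combination of the coefficients, and its largest weight has modulus $1$. By independence, $Y$ also has density at most $H$. Hence
$$\mathbf E\log^-|Y|\le H\int_{|w|<1}\log\frac1{|w|}\,d^2w=\frac{\pi H}2 .$$
Since $|S_j|\le(n+1)^m$, Jensen's inequality gives
$$\mathbf E\log^+|Y|\le\log\big(1+(n+1)^m\,\mathbf E|c|\big).$$
So (5) holds with $O(\log N)$ on the right, which suffices.

(c) Because $u$ is uniformly continuous, $K\mapsto L_K(z)$ is bounded and continuous for the Hausdorff metric. Thus $\mathbf EL_{S_j/n}\to\mathbf EL_{K_j}$ pointwise, and locally uniformly as before.

It follows that $\frac1N\mathbf E\log|P_j|^2\to W_j$ locally uniformly. Step 2 used only the conclusions of the Lemma, independence, and the fact that the coefficients have densities. It therefore applies with $W_j$ in place of $V$ at the $j$-th stage. ∎

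**Special cases.**

1. *Toric Kähler weights* [SZ, Theorem 7]. Let $\varphi$ be the potential of a smooth, positively curved, torus-invariant metric on $\mathcal O(1)\to\mathbb{CP}^m$, and let $\nu=(dd^c\varphi)^m$. Then $u$ is the symplectic potential. Take $p_j=1$, and let $K_j$ consist of $f$ independent uniform points of $\Sigma$.

2. *Dilated spectra* [SZ, Theorems 1 and 2, Corollary 3]. Let $S_j=NS^j$, where $S^j\subset A_p$ is fixed or random. Then $p_j=p$ and $K_j=S^j/p$.

3. *Spectra in polytopes* [SZ, Theorem 6]. Let $\Delta_j\subset p_j\Sigma$ be a full-dimensional lattice polytope, and let $S_j$ be a uniform $f_j$-element subset of $N\Delta_j\cap\mathbb Z^m$. By the Riemann-sum argument, $K_j$ consists of $f_j$ independent uniform points of $\Delta_j/p_j$.

4. *Kac–Hammersley fewnomials.* Take $\varphi=0$, and let $\nu$ be Haar measure on the unit torus. Then $u=0$.

5. *A growing number of monomials.* In the setting of Theorem 1, let $f=f_N\le|A_N|$ tend to infinity, however slowly. The probability that $S/N$ misses a given nonempty relatively open subset of $\Sigma$ tends to $0$. So $S/N\to\Sigma$ in probability. Also $L_\Sigma=\varphi$, because $b_\lambda\ge0$ with equality at $\lambda=(x_1,\dots,x_m)$. Hence $N^{-k}\mathbf E[Z_k]\to(dd^c\varphi)^k$, the same limit as for the full $\mathrm{SU}(m+1)$ ensemble.

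When comparing formulas, note some misprints in the arXiv version of [SZ]. Theorems 1 and 2 and Corollary 3 there carry an extra factor $p$ per equation, as the example $m=1$, $S=\{0,p\}$ shows. In Theorems 6 and 7, $N^{-m}$ should be $N^{-k}$. In Theorem 6, the average should be taken over $\Delta_j/p_j$.
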